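# Recurrence rates and hitting-time distributions for random walks with stationary increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time a recurrent walk on the line needs to enter $(x-\varepsilon,x+\varepsilon)$ when its increments are stationary but not independent. Under a smoothness condition on conditional laws, we find the almost sure size of this time and show that its tail is asymptotically the Laplace transform of the occupation time of a unit interval, uniformly in time. No local limit theorem or domain of attraction is assumed. Hitting times therefore have a limit law exactly when occupation times do. The result contains the known laws for stable walks and gives new ones for walks with long memory.

## 1. Introduction and results

Let $(X_k)_{k\in\mathbb Z}$ be a stationary sequence, realized as the coordinates of $\Omega=\mathbb R^{\mathbb Z}$, with law $\mathbb P$ and shift $\theta$. Define the walk by $S_0:=0$ and $S_k-S_{k-1}=X_k$. We assume throughout that it is recurrent in the sense of infinite ergodic theory: the map
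$$\tau(\omega,z):=(\theta\omega,\,z+X_1(\omega)),$$
which preserves $m:=\mathbb P\otimes\mathrm{Leb}$, is conservative and ergodic. For independent increments this means that the walk is recurrent and nonarithmetic. Put
$$N_n:=\#\{1\le k\le n:\ |S_k|\le 1/2\}.$$
By Hopf's ratio ergodic theorem, almost surely $N_n\to\infty$ and
$$\#\{1\le k\le n:\ S_k\in I\}\sim |I|\,N_n\quad\text{for every bounded open interval } I. \tag{1}$$
Our subject is the behavior, as $\varepsilon\to0$, of
$$\mathbf T^x_\varepsilon:=\min\{n\ge1:\ |S_n-x|<\varepsilon\}.$$
These times diverge precisely on $\Omega_x^*:=\{S_n\ne x\ \forall n\ge1\}$. We write $\gamma:=\mathbb P(\Omega_0^*)$.

Pène, Saussol and Zweimüller [15] found the almost sure rate of $\mathbf T_\varepsilon^0$ and the limit law of $\mathbf T_\varepsilon^x$ for independent increments that are attracted to a stable law and satisfy Cramér's condition. Analogous laws are known for $\mathbb Z^d$-extensions of hyperbolic systems [13, 14, 18] and for null-recurrent Markov maps [4, 16, 17]. Those proofs use a local limit theorem, or a uniform dual ergodic theorem with regularly varying normalization, to reach a renewal equation. At typical points the limit is then built from a Mittag-Leffler law. A walk with long memory has no renewal equation, and we know of no earlier limit law for its hitting times of small intervals.

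We show that the renewal structure is not needed. Let $\mathcal G_n:=\sigma(X_k:k>n)$, and let $\nu_n$ be the conditional law of $S_n$ given $\mathcal G_n$. We shall assume one of the following conditions.

**(A)** The expected mass of the singular part of $\nu_n$ tends to $0$.

**(B)** There are $\kappa>0$, $\lambda>1$ and a set $\mathcal D\ni1$ of bounded $\mathcal G_0$-measurable functions, dense in $L^1(\mathcal G_0)$, such that $\mathbb E|X_1|^\kappa<\infty$ and
$$\sup_{n^{-\kappa}\le|t|\le n^\lambda}\mathbb E\Big|\mathbb E\big[g\,e^{itS_n}\,\big|\,\mathcal G_n\big]\Big|=O(n^{-p})\qquad\forall g\in\mathcal D,\ p>0 .$$

Condition (A) holds whenever $X_1$ has a conditional density given $\mathcal G_1$, for instance when the differential entropy rate is finite. It involves no moment, no rate and no mixing. Condition (B) admits singular laws. It is a conditional Cramér condition in the spirit of [8], of the kind supplied by Dolgopyat's bounds for twisted transfer operators [6].

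The first result gives the almost sure rate, measured by the clock $N_n$.

**Theorem 1.** *Assume either (A) and $x=0$, or (B) and $x\in\mathbb R$. Then, as $\varepsilon\to0$,*
$$\log\big(\varepsilon N_{\mathbf T_\varepsilon^x}\big)=O\big(\log\log(1/\varepsilon)\big)\qquad\text{a.s. on }\Omega_x^* .$$

For $x\neq0$, only a lower bound is obtained in [15]. We do not prove the upper bound for $x\ne0$ under (A).

The main result determines the distribution of $\mathbf T_\varepsilon^x$ in real time. Let $K_n^\varepsilon(x)$ be the number of distinct points of $\{S_1,\dots,S_n\}$ in $(x-\varepsilon,x+\varepsilon)$, and use the convention $0^0=1$.

**Theorem 2.** *Assume (A) or (B). Then $\gamma>0$. For every $x$ with $\mathbb P(\Omega_x^*)>0$ and every $s\in[0,1)$,*
$$\lim_{\varepsilon\to0}\ \sup_{n\ge1}\Big|\mathbb E\big[s^{K_n^\varepsilon(x)}\,\big|\,\Omega_x^*\big]-\mathbb E\big[e^{-2\gamma(1-s)\varepsilon N_n}\big]\Big|=0 .$$
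*In particular,*
$$\lim_{\varepsilon\to0}\ \sup_{n\ge1}\Big|\mathbb P\big(\mathbf T_\varepsilon^x>n\,\big|\,\Omega_x^*\big)-\mathbb E\big[e^{-2\gamma\varepsilon N_n}\big]\Big|=0 . \tag{2}$$

Thus $K_n^\varepsilon(x)$ is asymptotically Poisson with random parameter $2\gamma\varepsilon N_n$. Formula (2) holds whether or not a limit law exists, and it settles when one does.

**Theorem 3.** *Under the assumptions of Theorem 2, let $a(n)>0$ increase strictly to infinity, with $a(n+1)\sim a(n)$. The following are equivalent:*

1. *$N_n/a(n)$ converges in law to a variable $\Lambda$ with values in $(0,\infty)$.*
2. *Given $\Omega_x^*$, the variables $2\gamma\varepsilon\,a(\mathbf T_\varepsilon^x)$ converge in law to a variable with values in $(0,\infty)$.*

*The second limit is then $\mathcal E/\Lambda$, where $\mathcal E$ is standard exponential and independent of $\Lambda$.*

The hypotheses are met by several classical models. Recall that a variable $\xi$ satisfies Cramér's condition if $\limsup_{|t|\to\infty}|\mathbb Ee^{it\xi}|<1$.

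**Proposition 1.** *In each of the following cases $\tau$ is conservative and ergodic, and (A) or (B) holds.*

*(i) The $X_k$ are independent, satisfy Cramér's condition and have a finite moment of some positive order, and the walk is recurrent. Here (B) holds.*

*(ii) The sequence is centered Gaussian, it has a spectral density whose logarithm is integrable, and $\operatorname{Var}S_n$ is unbounded. Here (A) holds.*

*(iii) The walk is a random walk in random scenery [10]. That is, $X_k=\xi(V_k)$, where $V$ is simple random walk on $\mathbb Z$, and the $\xi(y)$ are i.i.d., centered, independent of $V$, and satisfy Cramér's condition. Here (B) holds.*

For the walks of [15], the Darling–Kac theorem [5] gives a Mittag-Leffler variable $\Lambda$ if the stable index exceeds $1$, and an exponential one if it equals $1$. Theorem 3 then yields both limit theorems of that paper. Long memory produces other laws.

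**Corollary 1.** *Let $S_n=B_H(n)$, where $B_H$ is standard fractional Brownian motion of index $H\in(0,1)$. Let $\Lambda_H$ be its local time at $0$ up to time $1$. Then*
$$\lim_{\varepsilon\to0}\frac{\log\mathbf T_\varepsilon^0}{\log(1/\varepsilon)}=\frac1{1-H}\quad\text{a.s.},$$
*and for every $x\in\mathbb R$,*
$$\lim_{\varepsilon\to0}\mathbb P\big(2\varepsilon\,(\mathbf T_\varepsilon^x)^{1-H}>t\big)=\mathbb E\big[e^{-t\Lambda_H}\big]\qquad\forall t>0 .$$

For $H<1/2$ the exponent lies in $(1,2)$, whereas the exponents in [15] are all at least $2$.

The difficulty in Theorem 2 is to separate the hits from the clock, which may depend on the whole path. We first average over the target. This turns the problem into a law of large numbers along a single path, so the clock needs no analysis at all. We then recover an individual target by conditioning on the future, which makes the starting point random.

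One-sided conditioning is taken from the proof in [11] of the Ornstein–Weiss theorem [12]. Averaging over targets is related to the Poisson genericity of Peres and Weiss (see [2]). In finite measure, the use of short-time regularization in place of mixing appears in [19].

## 2. Conditional laws: Proof of Proposition 1

Put $u_\rho:=(2\rho)^{-1}1_{(-\rho,\rho)}$. For $g\in L^1(\mathcal G_0)$, define the random signed measure
$$\nu_n^g(B):=\mathbb E[g\,1_B(S_n)\mid\mathcal G_n].$$
Under (A) let $c:=1/2$, and under (B) fix $c\in(1/\lambda,1)$. In both cases set
$$\ell=\ell(\varepsilon):=\lfloor\varepsilon^{-c}\rfloor,\qquad \Delta_g(\varepsilon,\delta):=\mathbb E\|\nu_\ell^g*(u_\varepsilon-u_\delta)\|_1 .$$
Note that $\varepsilon\ell\to0$. The two lemmas of this section do not use recurrence.

**Lemma 1.** *Assume (B). Then*
$$\mathbb P(|S_n-x|<\rho)\le C(\rho+n^{-\lambda})\qquad\forall x\in\mathbb R,\ \rho>0,\ n\ge1 . \tag{3}$$
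*Moreover, there is $b>0$ such that, for $g\in\mathcal D$ and $y\in\mathbb R$, uniformly in $\delta,\delta'\in[\varepsilon,1]$,*
$$\mathbb E\|\nu_\ell^g*\varphi\|_1=O(\varepsilon^b),\qquad\text{where }\varphi:=u_\delta(\cdot+y)-u_{\delta'} . \tag{4}$$

*Proof.* Esseen's concentration inequality bounds the left side of (3) by $C\rho\int_{|t|\le1/\rho}|\mathbb Ee^{itS_n}|\,dt$. By (B), the integral is bounded when $\rho\ge n^{-\lambda}$. This gives (3).

Take a Schwartz function $\chi$ with $\hat\chi=1$ on $[-1,1]$ and $\hat\chi=0$ outside $[-2,2]$, and put $\chi_r(v):=r\chi(rv)$. Let
$$r_1:=\ell^{-\kappa},\qquad r_2:=\ell^\lambda/2,\qquad \psi:=\nu_\ell^g*(\chi_{r_2}-\chi_{r_1}).$$
Fourier inversion and (B) give $\sup_v\mathbb E|\psi(v)|=O(\ell^{-p})$ for every $p$. For a sufficiently large $D>\kappa$,
$$\mathbb P(|S_\ell|>\ell^D)\le\ell\,\mathbb P(|X_1|>\ell^{D-1})=O(1/\ell).$$
Since $\chi$ decays rapidly, $\int_{|v|>2\ell^D}\mathbb E|\psi(v)|\,dv=O(1/\ell)$. Hence $\mathbb E\|\psi\|_1=O(1/\ell)$. Now decompose
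$$\nu_\ell^g*\varphi=\nu_\ell^g*(\varphi-\chi_{r_2}*\varphi)+\psi*\varphi+\nu_\ell^g*\chi_{r_1}*\varphi .$$
The function $\varphi$ has total variation $O(1/\varepsilon)$, so $\|\varphi-\chi_{r_2}*\varphi\|_1=O(\varepsilon^{c\lambda-1})$. It has integral zero and bounded support, so $\|\chi_{r_1}*\varphi\|_1=O(r_1)$. This proves (4). ∎

The distributional theorems use (A) and (B) only through the next lemma.

**Lemma 2.** *Assume (A) or (B). For all $g\in L^1(\mathcal G_0)$, $x\in\mathbb R$ and $M>0$,*
$$\lim_{\delta\to0}\limsup_{\varepsilon\to0}\Delta_g(\varepsilon,\delta)=0, \tag{5}$$
$$\lim_{\varepsilon\to0}\mathbb P\big(0<|S_k-x|<M\varepsilon\text{ for some }1\le k\le\ell\big)=0 . \tag{6}$$
*Almost surely $S_k=0$ for only finitely many $k\geq 1$, and $\gamma>0$.*

*Proof.* We prove (5) together with
$$\lim_{n\to\infty}\limsup_{\varepsilon\to0}\mathbb P\big(|S_k-x|<M\varepsilon\text{ for some }n<k\le\ell\big)=0 . \tag{7}$$
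Since $\Delta_g\le2\mathbb E|g|$, it suffices to check (5) for a dense set of $g$. Under (B), both statements therefore follow from Lemma 1.

Assume (A), and let $\eta_n$ be the expected singular mass of $\nu_n$. We may suppose $|g|\le1$, so that $|\nu_n^g|\le\nu_n$. For $\ell\ge n$, the variable $S_\ell-S_n$ is $\mathcal G_n$-measurable. Conditioning first on $\mathcal G_n$ gives
$$\Delta_g(\varepsilon,\delta)\le\mathbb E\|\nu_n^g*(u_\varepsilon-u_\delta)\|_1 .$$
By continuity of translation in $L^1$, the iterated upper limit in (5) is at most $2\eta_n$, which tends to $0$. The event in (7) says that $S_n$ lies in a $\mathcal G_n$-measurable set of Lebesgue measure at most $2M\varepsilon\ell\to0$. The upper limit of its probability is thus at most $\eta_n$, proving (7).

For fixed $k$ we have $\mathbb P(0<|S_k-x|<M\varepsilon)\to0$, so (7) implies (6). It also implies $\mathbb P(S_k=0\text{ for some }k>n)\to0$. If $\gamma$ were zero, stationarity would give infinitely many returns to $0$ almost surely. ∎

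*Proof of Proposition 1.* In all three cases $\theta$ is ergodic. The map $\tau$ is conservative, by assumption in (i) and by Atkinson's theorem [3] in (ii) and (iii).

To get ergodicity of $\tau$, it suffices to show that
$$\mathbb E\|\nu_n^g*\varphi\|_1\to0\qquad(n\to\infty) \tag{8}$$
for a dense set of bounded $g$ and all $\varphi=u_\delta(\cdot+y)-u_\delta$ with $\delta\le1$. Indeed, $\tau$ is the natural extension of the factor generated by $(X_k)_{k\ge1}$ and $z$, so it is enough that this conservative factor be ergodic [1, §3.1]. A bounded invariant function of the factor satisfies $F(\omega,z)=F(\theta^n\omega,z+S_n)$. Hence
$$\Big|\int\mathbb E[gF(\cdot,z)]\,\varphi(z)\,dz\Big|\le\|F\|_\infty\,\mathbb E\|\nu_n^g*\varphi\|_1 .$$
By (8), $F$ does not depend on $z$, and so it is constant. Lemma 1 shows that (B) implies (8).

In (i) and (iii), let $\mathcal D$ consist of the bounded functions of $X_1,\dots,X_q$, for $q\ge1$. Cramér's condition for a variable $\xi$ gives $|\mathbb Ee^{it\xi}|\le1-c_0\min(t^2,1)$ for some $c_0>0$.

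(i) The conditional expectation in (B) has modulus at most $\|g\|_\infty|\mathbb Ee^{itX_1}|^{n-q}$. So (B) holds for small $\kappa$.

(ii) Apply the Wold decomposition to the reversed sequence. It gives $X_k=\sum_{j\ge0}a_j\xi_{k+j}$, with i.i.d. standard Gaussian $\xi_j$, with $a_0\ne0$, and with $\mathcal G_n=\sigma(\xi_j:j>n)$. Thus (A) holds.

Put $A_i:=a_0+\dots+a_i$. If $\sum A_i^2$ were finite, then $X_k=Y_k-Y_{k+1}$ with $Y_k:=\sum_iA_i\xi_{k+i}$, and $\operatorname{Var}S_n$ would be bounded. So $\sum A_i^2=\infty$. Given $\xi_1,\dots,\xi_q$ and $\mathcal G_n$, the variable $S_n$ is Gaussian with variance $\sum_{q\le i<n}A_i^2\to\infty$. This gives (8) for all bounded functions $g$ of $\xi_1,\dots,\xi_q$.

(iii) Condition on the scenery and on all $V_k$ except those with $k\in(q,n]$ odd. The remaining $V_k$ are then independent, and $V_k$ is uniform on $\{y-1,y+1\}$ whenever $V_{k-1}=V_{k+1}=y$. Let $\mathcal R$ be the set of $y\in4\mathbb Z$ for which this occurs. The conditional expectation of $ge^{itS_n}$ has modulus at most
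$$\|g\|_\infty\prod_{y\in\mathcal R}\big|\cos\big(t(\xi(y+1)-\xi(y-1))/2\big)\big| .$$
Given $V$, the factors are independent. Each has second moment $(1+|\mathbb Ee^{it\xi(0)}|^2)/2$, so its mean is at most $1-c_1\min(t^2,1)$.

Between times $q$ and $n-1$, the walk $V$ visits at least $n^{1/4}$ sites of $4\mathbb Z$, except with probability $O(e^{-c_2\sqrt n})$. At each first visit, the pattern above occurs independently with probability $1/2$. Hence $\#\mathcal R\ge n^{1/4}/4$, except with probability $O(e^{-n^{1/5}})$. This gives (B) with $\kappa=1/10$. ∎

## 3. Almost sure convergence: Proof of Theorem 1

On $\Omega\times\mathbb R$, put $Z_k(\omega,z):=z+S_k$. Under $m$, each $Z_n$ is Lebesgue distributed and independent of $\omega$. Let $h$ be a bounded random function on $\mathbb R$, with compact support, that is determined by $Z_n$ and $\mathcal G_n$. Write $h_z$ for it when $Z_n=z$. Since $Z_0=Z_n-S_n$, conditioning gives
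$$\int g\cdot(h*\varphi)(Z_0)\,dm=\mathbb E\iint h_z(y)\,(\nu_n^g*\varphi)(z-y)\,dy\,dz . \tag{9}$$

Let $J:=(-d,d)$ with $d:=|x|+5$, and let $J^+:=(-d-1,d+1)$. Denote by $V_\varepsilon$ the number of visits of $(Z_k)_{k\ge1}$ to $J$ up to time $\mathbf T_\varepsilon^x$. By (1) and monotonicity, it suffices to take $\varepsilon=2^{-j}$ and to bound $\varepsilon V_\varepsilon$ above and below by powers of $j$. We do this for almost every $(\omega,z)$ with $\omega\in\Omega_x^*$ and $|z|<1$.

Given integers $n$ and $L$, consider the first $L$ times $k\ge n$ at which $Z_k\in J$. Let $O_\rho$ be the open $\rho$-neighborhood of the corresponding points $Z_k$. This set is determined by $Z_n$ and $\mathcal G_n$, and $|O_\rho|\le2\rho L$.

**Lower bound.** Take $L:=\lfloor2^j/j^2\rfloor$. If $\mathbf T_\varepsilon^x\ge n$ and $V_\varepsilon\le L$, then $Z_0+x\in O_\varepsilon$. In turn this implies $(1_{O_{2\varepsilon}}*u_\varepsilon)(Z_0+x)=1$. We therefore use (9) with $h=1_{O_{2\varepsilon}}$ and $\varphi=u_\varepsilon(\cdot+x)$.

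Under (A), fix $n$ and $M$. Let $g$ be the indicator of the event that $S_n$ avoids a Lebesgue-null set carrying the singular part of $\nu_n$, that the density of $\nu_n$ at $S_n$ is at most $M$, and that $|S_n|\le M$. These events have probability arbitrarily close to $1$ for suitable $n$ and $M$. We have $\nu_n^g*u_\varepsilon\le M1_{[-M-1,M+1]}$, so (9) is $O(\varepsilon L)=O(j^{-2})$. Moreover, $\mathbf T_\varepsilon^x\ge n$ eventually on $\Omega_x^*$.

Under (B), take $g=1$ and $n=\ell$. By (3), $\sum_k\mathbb P(|S_k-x|<k^{-1/c})<\infty$, so $\mathbf T_\varepsilon^x>\ell$ eventually, almost surely on $\Omega_x^*$. By (4), replacing $\varphi$ with $u_1$ changes (9) by $O(\varepsilon^b)$. Since
$$\int\sup_{y\in J^+}(\nu_\ell*u_1)(z-y)\,dz\le d+2,$$
the integral (9) is $O(\varepsilon L+\varepsilon^b)=O(j^{-2})$.

In both cases the Borel–Cantelli lemma gives $V_\varepsilon>\lfloor2^j/j^2\rfloor$ eventually.

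**Upper bound.** Partition $J$ into $O(1/\varepsilon)$ cells of length less than $\varepsilon$. For $Z_0\in J$, let $R_q$ be the number of visits to $J$ up to the $q$th return to the cell of $Z_0$. Kac's formula, applied to each cell, gives
$$m(Z_0\in J,\ R_q>L)\le\frac{Cq}{\varepsilon L}. \tag{10}$$
If $x=0$, then $V_\varepsilon\le R_1$. Taking $L=2^jj^2$ and using Borel–Cantelli completes this case.

For general $x$, assume (B), and take $n=\ell$, $L=2^jj^4$ and $q=j^2$. Let $h$ be the indicator of $(-d+2,d-2)\setminus O_{2\varepsilon}$. By (9) and (4),
$$\begin{aligned}
m\big(|Z_0|<1,\ Z_0+x\notin O_{3\varepsilon}\big)&\le\int(h*u_\varepsilon)(Z_0+x)\,dm\\
&\le\int(h*u_\varepsilon)(Z_0)\,dm+O(\varepsilon^b)\\
&\le m(Z_0\in J\setminus O_\varepsilon)+O(\varepsilon^b).
\end{aligned}$$
If $Z_0\in J\setminus O_\varepsilon$, then either $R_q>L$, or $|S_k|<\varepsilon$ for at least $q$ times $k\in[1,\ell)$. By (3), the expected number of such times is bounded. Together with (10), this makes the last line $O(j^{-2})$. Hence $Z_0+x\in O_{3\varepsilon}$ eventually, and so $V_{3\varepsilon}\le\ell+2^jj^4$ eventually. ∎

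## 4. Convergence for an average over targets

The goal of this section is a version of Theorem 2 in which the path is fixed and the target is random.

**Theorem 4.** *Assume (A) or (B). For every bounded open interval $I\neq\emptyset$ and every $s\in[0,1)$,*
$$\sup_{n\ge1}\Big|\frac1{|I|}\int_Is^{K_n^\varepsilon(y)}\,dy-e^{-2\gamma(1-s)\varepsilon N_n}\Big|\longrightarrow0\quad\text{in probability as }\varepsilon\to0 .$$

We first treat an auxiliary walk, which starts at a uniform point and runs backward. Let $J$ be a bounded open interval containing $0$ and the closure of $I$. Put $Y:=\Omega\times J$, and let $\mathbb P_Y$ be the normalized restriction of $m$ to $Y$. Define
$$W_k:=Z_{-k},\qquad\mathcal F_k:=\sigma(W_j:j\le k),\qquad\iota_k:=1_{\{W_k\ne W_j\ \forall j<k\}}=1_{\Omega_0^*}\circ\theta^{-k}.$$
Let $0=\sigma_0<\sigma_1<\cdots$ be the nonnegative times at which $W_k\in J$. The first return map of $\tau^{-1}$ to $Y$ preserves $\mathbb P_Y$ and is ergodic. Finally, put
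$$U_k(y):=1_I(y)\,s^{\#(\{W_1,\dots,W_k\}\cap(y-\varepsilon,y+\varepsilon))},\qquad f_i:=\int U_{\sigma_i},\qquad\zeta:=\frac{2\gamma(1-s)}{|J|}.$$
We have $0\le U_k\le 1$ and $\|U_k-U_{k-1}\|_1\le2\varepsilon\,1_J(W_k)$ for small $\varepsilon$.

**Lemma 3.** *For every $t>0$, $f_{\lfloor t/\varepsilon\rfloor}\to|I|e^{-\zeta t}$ in $\mathbb P_Y$-probability.*

*Proof.* Let $L:=\lceil t/\varepsilon\rceil$ and $\varepsilon<\delta<\operatorname{dist}(I,J^c)$. We start from the identity
$$\int(U_{k-1}-U_k)=2\varepsilon(1-s)\,1_{\{W_k\notin\{W_1,\dots,W_{k-1}\}\}}\,(U_{k-1}*u_\varepsilon)(W_k), \tag{11}$$
which we sum over $k\le\sigma_i$, for $i\le L$. This expression and all its modifications below are at most $2\varepsilon\,1_J(W_k)$. In particular, the terms with $k\le\ell$ contribute $O(\varepsilon\ell)$ and can be ignored.

(i) *Introducing a delay.* Consider the event
$$D_\varepsilon:=\{0<|S_j|<2\varepsilon\text{ for some }1\le j\le\ell\}\cup\{S_j=0\text{ for some }j\ge\ell\}.$$
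By Lemma 2, $\mathbb P(D_\varepsilon)\to0$. Suppose that $k>\ell$ and $\theta^{-k}\omega\notin D_\varepsilon$. Then the indicator in (11) equals $\iota_k$. If $\iota_k=1$, none of $W_{k-\ell+1},\dots,W_{k-1}$ lies within $2\varepsilon$ of $W_k$. Hence (11) equals
$$2\varepsilon(1-s)\,\iota_k\,(U_{k-\ell}*u_\varepsilon)(W_k).$$
By stationarity along the times $\sigma_i$, the expected total error of this replacement is at most $2\varepsilon L\,\mathbb P(D_\varepsilon)\to0$.

(ii) *Widening the kernel.* For $k>\ell$, put
$$\xi_k:=\iota_k\,\big(U_{k-\ell}*(u_\varepsilon-u_\delta)\big)(W_k),\qquad\text{so that }|\xi_k|\le1_J(W_k).$$
Let $g:=1_{\Omega_0^*}$. We have $W_k=W_{k-\ell}-S_\ell\circ\theta^{-k}$, and $\mathcal F_{k-\ell}$ is generated by $W_{k-\ell}$ and the $X_j$ with $j>\ell-k$. Also $Y\in\mathcal F_0$, so conditioning on $\mathcal F_{k-\ell}$ is the same under $\mathbb P_Y$ as under $m$. It follows that
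$$\big|\mathbb E_Y[\xi_k\mid\mathcal F_{k-\ell}]\big|\le e\circ\tau^{\ell-k},$$
where
$$e(\omega,z):=\int_I\big|\nu_\ell^g(\theta^{-\ell}\omega)*(u_\varepsilon-u_\delta)\big|(z-y)\,dy .$$
Since $\int e\,dm=|I|\Delta_g(\varepsilon,\delta)$, Kac's formula gives
$$\mathbb E_Y\sum_{0\le j<\sigma_L}e\circ\tau^{-j}=\frac L{|J|}\int e\,dm\le L\,\Delta_g(\varepsilon,\delta).$$

It remains to control the variables
$$\big(\xi_k-\mathbb E_Y[\xi_k\mid\mathcal F_{k-\ell}]\big)\,1_{\{\sigma_L>k-\ell\}} .$$
Along each residue class modulo $\ell$, they are martingale differences. Their second moments have total sum at most
$$\mathbb E_Y\#\{\ell<k<\sigma_L+\ell:\ W_k\in J\}\le L+\ell .$$
Doob's inequality in each class, followed by the Cauchy–Schwarz inequality, now yields
$$\varepsilon\,\mathbb E_Y\max_{k\le\sigma_L}\Big|\sum_{\ell<j\le k}\xi_j\Big|\le\varepsilon L\,\Delta_g(\varepsilon,\delta)+2\varepsilon\sqrt{\ell(L+\ell)} .$$
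The last term tends to $0$ because $\varepsilon\ell\to0$.

We can now remove the delay, since $|(U_{k-\ell}-U_k)*u_\delta|\le\varepsilon\ell/\delta$. We obtain
$$f_0-f_i=2\varepsilon(1-s)\sum_{j=1}^i\iota_{\sigma_j}\,(U_{\sigma_j}*u_\delta)(W_{\sigma_j})+r_i, \tag{12}$$
where
$$\limsup_{\varepsilon\to0}\mathbb E_Y\max_{i\le L}|r_i|\le2t\limsup_{\varepsilon\to0}\Delta_g(\varepsilon,\delta).$$

(iii) *Averaging.* For $y\in I$, the sequence $\iota_{\sigma_j}u_\delta(y-W_{\sigma_j})$ is bounded, stationary and ergodic, with mean $\gamma/|J|$. Hence
$$\rho_M:=\mathbb E_Y\int_I\Big|\frac1M\sum_{j=1}^M\iota_{\sigma_j}u_\delta(y-W_{\sigma_j})-\frac\gamma{|J|}\Big|\,dy\longrightarrow0\qquad(M\to\infty).$$
Cut the sum in (12) into blocks of $M$ terms. Within a block, $U_{\sigma_j}$ changes by at most $2\varepsilon M$ in $L^1$. Freezing it at the start of each block gives
$$\mathbb E_Y\max_{i\le L}\Big|\sum_{j=1}^i\iota_{\sigma_j}(U_{\sigma_j}*u_\delta)(W_{\sigma_j})-\frac\gamma{|J|}\sum_{j=0}^{i-1}f_j\Big|\le L\rho_M+C_\delta M(1+\varepsilon L).$$

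Define $R_i:=f_i-f_0+\zeta\varepsilon\sum_{j<i}f_j$. These variables depend on neither $M$ nor $\delta$. Let $\varepsilon\to0$, then $M\to\infty$, then $\delta\to0$. By (5), we get $\mathbb E_Y\max_{i\le L}|R_i|\to0$. Solving the linear recursion for $f_i$ gives
$$\max_{i\le L}\big|f_i-|I|(1-\zeta\varepsilon)^i\big|\le2\max_{i\le L}|R_i|,$$
which proves the lemma. ∎

*Proof of Theorem 4.* Let $\tilde f_i$ be defined like $f_i$, but using the first $i$ visits of the forward walk $(Z_k)_{k\ge1}$ to $J$. Seen from the $(i+1)$st forward visit, these are the first $i$ backward visits. The first return map preserves $\mathbb P_Y$, so $\tilde f_i$ and $f_i$ have the same law.

The sequence $\tilde f_i$ is nonincreasing and nonnegative. The function $e^{-\zeta t}$ is continuous and tends to $0$, because $\gamma>0$. Applying Lemma 3 on a finite grid of values of $t$ therefore gives
$$\sup_{i\ge0}\big|\tilde f_i-|I|e^{-\zeta\varepsilon i}\big|\to0\quad\text{in }\mathbb P_Y\text{-probability}.$$
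Substitute $i=i(n):=\#\{1\le k\le n:Z_k\in J\}$. Then $\tilde f_{i(n)}=\int_Is^{K_n^\varepsilon(y-z)}dy$. By (1), $i(n)\sim|J|N_n$ almost surely, and hence
$$\sup_n\big|e^{-\zeta\varepsilon i(n)}-e^{-2\gamma(1-s)\varepsilon N_n}\big|\to0\quad\text{a.s.}$$
Finally, condition on $|z|<\eta$. This leaves the law of $\omega$ unchanged, and on this event $\tilde f_{i(n)}$ differs from $\int_Is^{K_n^\varepsilon(y)}dy$ by at most $2\eta$. Since $\eta$ is arbitrary, the theorem follows. ∎

## 5. Convergence in distribution for $\mathbf T_\varepsilon^x$

*Proof of Theorem 2.* Let $g:=1_{\Omega_x^*}$ and fix $\eta\in(0,1)$. Put $\varepsilon':=\eta\varepsilon$, and in this proof let $\ell:=\ell(\varepsilon')$. For $\rho>0$, define
$$\Phi_\rho(y):=s^{\#(\{S_k:\,\ell<k\le n\}\cap(y-\rho,y+\rho))}.$$
All error terms below are uniform in $n$. By (6),
$$\mathbb E\big[g\,s^{K_n^\varepsilon(x)}\big]=\mathbb E\big[g\,\Phi_\varepsilon(x)\big]+o(1).$$
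Inclusion of intervals gives
$$(\Phi_{(1+\eta)\varepsilon}*u_{\varepsilon'})(x)\le\Phi_\varepsilon(x)\le(\Phi_{(1-\eta)\varepsilon}*u_{\varepsilon'})(x). \tag{13}$$

Let $\rho=(1\pm\eta)\varepsilon$. The function $v\mapsto\Phi_\rho(S_\ell+v)$ is $\mathcal G_\ell$-measurable and bounded by $1$. Therefore
$$\begin{aligned}
\Big|\mathbb E\big[g\,\big(\Phi_\rho*(u_{\varepsilon'}-u_\delta)\big)(x)\big]\Big|&=\Big|\mathbb E\int\Phi_\rho(S_\ell+v)\,\big(\nu_\ell^g*(u_{\varepsilon'}-u_\delta)\big)(x-v)\,dv\Big|\\
&\le\Delta_g(\varepsilon',\delta).
\end{aligned}$$
The functions $\Phi_\rho$ and $s^{K_n^\rho}$ agree outside a set of measure $2\rho\ell\to0$. Theorem 4, with $I=(x-\delta,x+\delta)$, thus gives
$$\mathbb E\big[g\,(\Phi_\rho*u_\delta)(x)\big]=\mathbb E\big[g\,e^{-2\gamma(1-s)\rho N_n}\big]+o(1).$$
Insert these estimates in (13). Let $\varepsilon\to0$, then $\delta\to0$ using (5), and then $\eta\to0$. Since $\sup_{v\ge0}|e^{-(1\pm\eta)v}-e^{-v}|\to0$, we obtain
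$$\sup_n\big|\mathbb E[g\,s^{K_n^\varepsilon(x)}]-\mathbb E[g\,h_{\varepsilon,n}]\big|\to0,\qquad\text{where }h_{\varepsilon,n}:=e^{-2\gamma(1-s)\varepsilon N_n}.$$

It remains to factor out $g$, which we do by Eagleson's argument [7]. By (1), $N_n\circ\theta^j\sim N_n$ almost surely for each $j$. So $\sup_n|h_{\varepsilon,n}\circ\theta^j-h_{\varepsilon,n}|\to0$ almost surely, and for each $M$,
$$\mathbb E[g\,h_{\varepsilon,n}]=\mathbb E\Big[h_{\varepsilon,n}\,\frac1M\sum_{j<M}g\circ\theta^{-j}\Big]+o(1).$$
As $M\to\infty$, the average converges in $L^1$ to $\mathbb P(\Omega_x^*)$. Dividing by this probability completes the proof. ∎

*Proof of Theorem 3.* Assume the first statement and fix $t>0$. Let $n$ be the largest integer with $2\gamma\varepsilon a(n)\le t$. Then $2\gamma\varepsilon a(n)\to t$ as $\varepsilon\to0$, and (2) gives
$$\mathbb P\big(2\gamma\varepsilon\,a(\mathbf T_\varepsilon^x)>t\,\big|\,\Omega_x^*\big)=\mathbb P\big(\mathbf T_\varepsilon^x>n\,\big|\,\Omega_x^*\big)\longrightarrow\mathbb E[e^{-t\Lambda}]=\Pr(\mathcal E/\Lambda>t).$$

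Conversely, assume the second statement, and apply (2) with $\varepsilon=t/(2\gamma a(n))$. Then $\mathbb E[e^{-tN_n/a(n)}]$ converges to the tail of the limit law at each of its continuity points $t$. This tail tends to $1$ at $0$ and to $0$ at infinity. The continuity theorem for Laplace transforms gives the first statement. ∎

*Proof of Corollary 1.* Fractional Gaussian noise has a spectral density comparable to $|v|^{1-2H}$ on $[-\pi,\pi]$, so Proposition 1(ii) applies. Also $\mathbb P(\Omega_x^*)=1$ for all $x$. By a theorem of Jeganathan [9], $N_n/n^{1-H}$ converges in law to $\Lambda_H$, which is almost surely positive. The distributional limit now follows from Theorem 3.

By Theorem 1, the almost sure rate follows once we show that $\log N_n/\log n\to1-H$ almost surely. First, $\mathbb EN_n\le Cn^{1-H}$. Next, cut the line into cells of length $1/2$. Among the times $j\in[0,n)$ spent in a given cell, only the last $k+1$ can satisfy $N_n\circ\theta^j\le k$. By stationarity,
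$$\mathbb P(N_n\le k)\le\frac{k+1}n\,\mathbb E\Big[4\max_{j\le n}|S_j|+2\Big]\le C(k+1)\,n^{H-1}.$$
These two bounds, the Borel–Cantelli lemma along $n=2^j$, and monotonicity of $N_n$ give the claim. ∎
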